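\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\Ltwo}{{L_2(\Pi^2)}}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\title{\bf A Short Proof of the Error Bound for\\ Low Rank Estimation of Similarities on Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S_{\ast}$ be a symmetric kernel on the vertices of a graph, observed through $n$ binary labels
attached to random pairs of vertices. Koltchinskii and Rangel estimated $S_{\ast}$ by a modified least
squares method with a nuclear norm penalty and a Sobolev type penalty, and bounded the $L_2$-error in
terms of the smoothness of $S_{\ast}$ and a coherence function that refines its rank. We give a short
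proof of their theorem. Once the operator norm of the noise is controlled, the argument is
deterministic, and its main step is a single application of H\"older's inequality for matrices. The
bound obtained is also stronger: the remainder term and an iterated logarithm disappear, the constant
is explicit, and only one of the assumptions on the spectrum of the graph is needed.
\end{abstract}

\section{Introduction}

Consider a graph on a set $V$ of $m\geq 2$ vertices, with Laplacian $\Delta$. Two vertices $X,X'$ are
drawn independently from the uniform distribution $\Pi$ on $V$, and a label $Y\in\{-1,1\}$ reports
whether they are similar. The \emph{similarity kernel}
$$
S_{\ast}(u,v):=\EE(Y\,|\,X=u,X'=v),\qquad u,v\in V,
$$
is assumed to be symmetric. It has to be recovered from independent copies $(X_j,X_j',Y_j)$,
$j=1,\dots,n$, of $(X,X',Y)$, and one hopes to benefit both from its low rank and from its smoothness on
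the graph.

We identify kernels with real $m\times m$ matrices and write $\mathcal S_V$ for the space of symmetric
ones. The \emph{support} of $S\in\mathcal S_V$ is its range in $\mathbb R^V$. The orthogonal projector
onto a subspace $L$ is $P_L$, and $\{e_v\}$ is the canonical basis of $\mathbb R^V$. For any matrix $M$,
symmetric or not, $\|M\|_1$, $\|M\|_2$ and $\|M\|$ are its nuclear, Hilbert--Schmidt and operator norms
(for vectors, $\|\cdot\|$ is the Euclidean norm). We put $\langle M,M'\rangle:=\tr(M^{\top}M')$ and note
that $\|M\|_{\Ltwo}^2:=\EE M(X,X')^2=m^{-2}\|M\|_2^2$. The following cases of H\"older's inequality will
be used (see Bhatia (1997), Chapter IV):
\begin{equation}
\label{holder}
|\langle M,M'\rangle|\leq \|M\|\,\|M'\|_1,\quad
\|MM'\|_1\leq \|M\|\,\|M'\|_1,\quad
\|MM'\|_1\leq \|M\|_2\|M'\|_2 .
\end{equation}

Smoothness is measured by $\|W^{1/2}S\|_{\Ltwo}$, where $W\neq 0$ is a symmetric nonnegative definite
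matrix, typically a multiple of a power of $\Delta$. Given a closed convex set
$\mathbb D\subset\mathcal S_V$ and parameters $\eps>0$, $\bar\eps\geq 0$, the estimator of Koltchinskii
and Rangel (2013a) is $\hat S:={\rm argmin}_{S\in\mathbb D}L_n(S)$, where
\begin{equation}
\label{risk}
L_n(S):=\|S\|_{\Ltwo}^2-\frac{2}{n}\sum_{j=1}^n Y_jS(X_j,X_j')+\eps\|S\|_1
+\bar\eps\|W^{1/2}S\|_{\Ltwo}^2 .
\end{equation}
For a confidence level $t>0$, we set throughout
\begin{equation}
\label{eps}
t_m:=t+\log(2m),\qquad \eps:=4\sqrt{\frac{t_m}{nm}} .
\end{equation}

Without the graph, this is a matrix completion problem. Exact recovery from noiseless entries by nuclear
norm minimization was studied by Cand\`es and Recht (2009) and Gross (2011), among others. For noisy
entries, Koltchinskii, Lounici and Tsybakov (2011) introduced criterion (\ref{risk}) with $\bar\eps=0$ and
obtained a squared error of order ${\rm rank}(S_{\ast})\,mt_m/n$. Koltchinskii and Rangel showed that the
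Sobolev penalty allows one to replace the rank by a possibly much smaller \emph{coherence function}
$\bar\varphi$. This function and the spectral condition (\ref{spec}) are recalled in Section 2. Let
$\lambda_1\leq\dots\leq\lambda_m$ be the eigenvalues of $W$, let $\lambda_{k_0}$ be the first positive
one, and put $\lambda_{m+1}:=+\infty$, $\lambda_{m+1}^{-1}:=0$. Let $L$ be the support of $S_{\ast}$.

\begin{theorem}[Koltchinskii and Rangel (2013a), Theorem 3]
\label{KR}
Let $S_{\ast}\in\mathbb D$ and let (\ref{spec}) hold with a constant $c$. Assume also that $k/\lambda_k$
is nonincreasing, that $\lambda_{k+1}\leq c\lambda_k$ for $k_0\leq k<m$, and that
$m^{-\zeta}\leq\lambda_{k_0}\leq\lambda_m\leq m^{\zeta}$ for some $\zeta\geq 1$. Put
$t_{n,m}:=t+\log(2m(\log_2(4n^{\zeta}m^{3\zeta/2})+2))$ and suppose that $mt_{n,m}\leq n$. If
$s\in\{k_0+1,\dots,m+1\}$ and $\bar\eps\in[\lambda_s^{-1},\lambda_{s-1}^{-1}]$, then, with probability at
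least $1-e^{-t}$,
$$
\|\hat S-S_{\ast}\|_{\Ltwo}^2\leq C\frac{\bar\varphi(s)mt_{n,m}}{n}
+\bar\eps\|W^{1/2}S_{\ast}\|_{\Ltwo}^2
+C_1\max_{v\in V}\|P_Le_v\|^2\Bigl(\frac{mt_{n,m}}{n}\Bigr)^2,
$$
where $C$ and $C_1$ depend only on $c$.\footnote{The theorem number refers to the arXiv version. The
hypothesis $S_{\ast}\in\mathbb D$ is tacit there and is used at the start of the proof. It cannot be
omitted, as one sees by taking for $\mathbb D$ a single point far from $S_{\ast}$.}
\end{theorem}

The original proof, which is the only one we know, starts from the subdifferential of $L_n$. It then
bounds the projected noise over intersections of two ellipsoids by a Bernstein inequality in a Hilbert
space, makes this bound uniform over a dyadic family of ellipsoids, and distinguishes cases according to
the ratio of the $L_2$-norm and the Sobolev norm of the error. Koltchinskii and Rangel (2013b) went on to
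prove minimax lower bounds and related upper bounds for other penalized least squares estimators.

Our aim is to show that these steps can be avoided. The error $H=\hat S-S_{\ast}$ is symmetric, so the
noise and the nuclear norm penalty are together controlled by the one-sided quantity $\|P_LH\|_1$. With
$T=I+\bar\eps W$, H\"older's inequality gives
\begin{equation}
\label{idea}
\|P_LH\|_1\leq \|P_LT^{-1/2}\|_2\,\|T^{1/2}H\|_2 .
\end{equation}
The second factor is absorbed by the curvature of $L_n$. The first is not random, and its square is at
most a constant times $\bar\varphi(s)$.

The ingredients around (\ref{idea}) are known. The reduction to a bound on the operator norm of the noise
follows Koltchinskii, Lounici and Tsybakov (2011). The splitting of the nuclear norm is that of Recht,
Fazel and Parrilo (2010) and Negahban and Wainwright (2011). Strong convexity is used as in Bellec,
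Lecu\'e and Tsybakov (2018). Merging a quadratic penalty with the loss is a device of Zou and Hastie
(2005) and Hebiri and van de Geer (2011), and $\tr(P_LT^{-1})$ is a relative of the effective dimension of
Zhang (2005). Summation by parts against the coherence function already appears in Lemma 1 of Koltchinskii
and Rangel (2013a). What we add is the observation that (\ref{idea}) can replace the whole analysis of the
projected noise. Apart from basic facts of matrix analysis, the only result we use without proof is the
matrix Bernstein inequality, which the original argument needs as well.

\section{Main Results}

Let $\phi_1,\dots,\phi_m$ be orthonormal eigenvectors of $W$ with $W\phi_k=\lambda_k\phi_k$. Our only
assumption on the spectrum is that, for some $c>0$,
\begin{equation}
\label{spec}
\sum_{k=s}^m\frac{1}{\lambda_k}\leq c\,\frac{s}{\lambda_s},\qquad s=k_0,\dots,m .
\end{equation}
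Put $r:={\rm rank}(S_{\ast})$ and $F_k:=\sum_{j=1}^k\|P_L\phi_j\|^2$, so that $F_m=r$. The coherence
function of Koltchinskii and Rangel is
\begin{equation}
\label{coh}
\bar\varphi(s):=\max_{l\leq s}\ l\max_{l\leq k\leq m}\frac{F_k}{k},\qquad s=1,\dots,m,
\qquad\bar\varphi(m+1):=r .
\end{equation}
It never exceeds $r$. The choice $l=s$ gives the one property that we need:
\begin{equation}
\label{linear}
F_k\leq\frac{\bar\varphi(s)}{s}\,k,\qquad s\leq k\leq m .
\end{equation}

\begin{theorem}
\label{main}
Let $S_{\ast}\in\mathbb D$, let (\ref{spec}) hold, and suppose that $mt_m\leq n$. With probability at
least $1-e^{-t}$, simultaneously for all $s\in\{k_0,\dots,m+1\}$ and all $\bar\eps\geq\lambda_s^{-1}$,
\begin{equation}
\label{mainbound}
\|\hat S-S_{\ast}\|_{\Ltwo}^2\leq 64(c+1)\frac{\bar\varphi(s)mt_m}{n}
+\bar\eps\|W^{1/2}S_{\ast}\|_{\Ltwo}^2 .
\end{equation}
\end{theorem}

{\bf Remarks}. Since $t_m\leq t_{n,m}$, Theorem \ref{main} contains Theorem \ref{KR}, with $C=64(c+1)$
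and $C_1=0$. The estimator and the value of $\eps$ are the same, and the case $\bar\eps=0$ corresponds to
$s=m+1$. As the event in Theorem \ref{main} does not depend on $\bar\eps$, the bound remains valid when
$\bar\eps$ is chosen from the data.

If $F_k\leq\nu rk/m$ for all $k$, which is the weak low coherence condition of Koltchinskii and Rangel,
then $\bar\varphi(s)\leq\nu rs/m$ by (\ref{coh}). This gives the following.

\begin{corollary}
In the setting of Theorem \ref{main}, suppose that $F_k\leq\nu rk/m$ for $k=1,\dots,m$ and some
$\nu\geq 1$. With probability at least $1-e^{-t}$, for all $s\in\{k_0,\dots,m+1\}$ and
$\bar\eps\geq\lambda_s^{-1}$,
$$
\|\hat S-S_{\ast}\|_{\Ltwo}^2\leq 64(c+1)\frac{\nu rs\,t_m}{n}+\bar\eps\|W^{1/2}S_{\ast}\|_{\Ltwo}^2 .
$$
\end{corollary}

To pass from their version of this corollary to convergence rates, Koltchinskii and Rangel control the
third term of Theorem \ref{KR} by a further assumption, $\max_{v}\|P_Le_v\|^2\leq\nu r/m$. That
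assumption is now unnecessary.

\section{Proofs}

{\bf Proof of Theorem \ref{main}}. Write $P:=P_L$, $H:=\hat S-S_{\ast}$, $T:=I+\bar\eps W$, and define
$$
N(S)^2:=m^{-2}\|T^{1/2}S\|_2^2=\|S\|_{\Ltwo}^2+\bar\eps\|W^{1/2}S\|_{\Ltwo}^2,
$$
$$
r(\bar\eps):=\|PT^{-1/2}\|_2^2=\sum_{k=1}^m\frac{\|P\phi_k\|^2}{1+\bar\eps\lambda_k}.
$$
Let $E_{u,v}:=\frac12(e_ue_v^{\top}+e_ve_u^{\top})$. Then $S(u,v)=\langle E_{u,v},S\rangle$ for
$S\in\mathcal S_V$, and $\EE\, YE_{X,X'}=m^{-2}S_{\ast}$. In terms of the noise matrix
$$
\Xi:=\frac1n\sum_{j=1}^nZ_j,\qquad Z_j:=Y_jE_{X_j,X_j'}-m^{-2}S_{\ast},
$$
criterion (\ref{risk}) reads
\begin{equation}
\label{expand}
L_n(S)=\|S-S_{\ast}\|_{\Ltwo}^2+\bar\eps\|W^{1/2}S\|_{\Ltwo}^2-2\langle\Xi,S\rangle+\eps\|S\|_1
-\|S_{\ast}\|_{\Ltwo}^2 .
\end{equation}
We work on the event $\|\Xi\|\leq\eps/2$, whose probability is estimated at the end.

By (\ref{risk}), $L_n$ is the sum of the quadratic form $N^2$ and a convex function. For
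$\theta\in(0,1)$, the kernel $(1-\theta)\hat S+\theta S_{\ast}$ lies in $\mathbb D$, so
$$
L_n(\hat S)\leq L_n\bigl((1-\theta)\hat S+\theta S_{\ast}\bigr)
\leq(1-\theta)L_n(\hat S)+\theta L_n(S_{\ast})-\theta(1-\theta)N(H)^2 .
$$
Subtracting $(1-\theta)L_n(\hat S)$, dividing by $\theta$ and letting $\theta\to0$, we get
$L_n(\hat S)+N(H)^2\leq L_n(S_{\ast})$. Insert (\ref{expand}), drop the nonnegative term
$\bar\eps\|W^{1/2}\hat S\|_{\Ltwo}^2$ on the left, and use $2\langle\Xi,H\rangle\leq\eps\|H\|_1$. This
gives
\begin{equation}
\label{basic}
\|H\|_{\Ltwo}^2+N(H)^2\leq\bar\eps\|W^{1/2}S_{\ast}\|_{\Ltwo}^2
+\eps\bigl(\|H\|_1+\|S_{\ast}\|_1-\|S_{\ast}+H\|_1\bigr).
\end{equation}
The last term is handled by the following lemma, which is the main step.

\begin{lemma}
\label{key}
For every $H\in\mathcal S_V$,
$$
\|H\|_1+\|S_{\ast}\|_1-\|S_{\ast}+H\|_1\leq 4\|PH\|_1\leq 4m\sqrt{r(\bar\eps)}\,N(H).
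$$
\end{lemma}

{\bf Proof}. Let $Q:=I-P$ and $R:=H-QHQ=PH+QHP$. The symmetric matrices $S_{\ast}$ and $QHQ$ have
orthogonal supports, so $\|S_{\ast}+QHQ\|_1=\|S_{\ast}\|_1+\|QHQ\|_1$. Two applications of the triangle
inequality give
$$
\|S_{\ast}+H\|_1\geq\|S_{\ast}\|_1+\|QHQ\|_1-\|R\|_1\geq\|S_{\ast}\|_1+\|H\|_1-2\|R\|_1 .
$$
Since $HP=(PH)^{\top}$, we have $\|R\|_1\leq\|PH\|_1+\|HP\|_1=2\|PH\|_1$, which proves the first
inequality. The second is (\ref{holder}) applied to the product $PH=(PT^{-1/2})(T^{1/2}H)$.
\qed

By Lemma \ref{key}, the last term of (\ref{basic}) is at most
$$
4m\eps\sqrt{r(\bar\eps)}\,N(H)\leq 4m^2\eps^2r(\bar\eps)+N(H)^2 .
$$
The terms $N(H)^2$ cancel, and $4m^2\eps^2=64mt_m/n$ by (\ref{eps}). Hence, for every $\bar\eps\geq0$,
\begin{equation}
\label{effective}
\|\hat S-S_{\ast}\|_{\Ltwo}^2\leq 64\frac{r(\bar\eps)mt_m}{n}+\bar\eps\|W^{1/2}S_{\ast}\|_{\Ltwo}^2 .
\end{equation}
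No assumption on the spectrum of $W$ has been used so far. Bound (\ref{mainbound}) follows from
(\ref{effective}) and the next lemma.

\begin{lemma}
If $s\in\{k_0,\dots,m+1\}$ and $\bar\eps\geq\lambda_s^{-1}$, then $r(\bar\eps)\leq(c+1)\bar\varphi(s)$.
\end{lemma}

{\bf Proof}. For $s=m+1$, it is enough to note that $r(\bar\eps)\leq F_m=r$. For $s\leq m$, put $b_k:=1$
for $k\leq s$, $b_k:=\lambda_s/\lambda_k$ for $s<k\leq m$, and $b_{m+1}:=0$. Then
$(1+\bar\eps\lambda_k)^{-1}\leq b_k$ for $k\leq m$. The differences $b_k-b_{k+1}$ are nonnegative and
vanish for $k<s$. Summation by parts and (\ref{linear}) therefore give
$$
r(\bar\eps)\leq\sum_{k=1}^mF_k(b_k-b_{k+1})
\leq\frac{\bar\varphi(s)}{s}\sum_{k=1}^mk(b_k-b_{k+1})
=\frac{\bar\varphi(s)}{s}\sum_{k=1}^mb_k .
$$
By (\ref{spec}), the last sum is at most $s+cs$.
\qed

It remains to check that $\|\Xi\|\leq\eps/2$ with probability at least $1-e^{-t}$. We use the matrix
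Bernstein inequality (Tropp (2012), Theorem 1.4, applied to both signs). It states that, if
$Z_1,\dots,Z_n$ are independent symmetric $m\times m$ random matrices with $\EE Z_j=0$, $\|Z_j\|\leq U$
and $\|\sum_j\EE Z_j^2\|\leq\sigma^2$, then for all $x>0$
$$
\PP\Bigl\{\Bigl\|\sum_{j=1}^nZ_j\Bigr\|\geq x\Bigr\}\leq 2m\exp\Bigl(-\frac{x^2/2}{\sigma^2+Ux/3}\Bigr).
$$
In our case $\|E_{u,v}\|\leq1$ and $\|S_{\ast}\|\leq\|S_{\ast}\|_2\leq m$, so
$\|Z_j\|\leq 1+1/m\leq 3/2=:U$. The matrix $E_{u,v}^2$ equals
$\frac14(e_ue_u^{\top}+e_ve_v^{\top})$ if $u\neq v$ and $e_ue_u^{\top}$ if $u=v$. Thus, in the
semidefinite order,
$$
\EE Z_j^2\preceq\EE E_{X,X'}^2\preceq\tfrac12\,\EE\bigl(e_Xe_X^{\top}+e_{X'}e_{X'}^{\top}\bigr)=m^{-1}I,
$$
and we may take $\sigma^2:=n/m$. Let $x:=n\eps/2=2\sqrt{nt_m/m}$. Since $t_m\leq n/m$, we have
$x\leq 2n/m$ and hence $\sigma^2+Ux/3\leq 2n/m$, while $x^2/2=2nt_m/m$. Consequently
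$$
\PP\{\|\Xi\|\geq\eps/2\}\leq 2me^{-t_m}=e^{-t}.
$$
The event $\|\Xi\|\leq\eps/2$ involves neither $s$ nor $\bar\eps$, so the theorem is proved.
\qed

\end{document}
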